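\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\C}{{\cal C}}
\newcommand{\ET}{E_{\rm T}}
\newcommand{\sj}{\sigma_{\rm jet}}

\begin{document}

\begin{center}
{\bf Initial conditions for QGP at the LHC and RHIC from perturbative QCD\\
without a transverse momentum cut-off}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

\noindent
I treat analytically the event-by-event saturation of minijet production, which has so far been studied by lowest-order Monte Carlo simulation with a cut-off $p_0$. The cut-off can be removed. The mean initial conditions are then exactly the usual minijet expressions, averaged over a fluctuating scale whose distribution is fixed by one infrared-safe cross section. This holds beyond lowest order. I prove two-sided bounds on the distribution, a bound on soft production that needs no non-perturbative input, and a lower bound on the fluctuations.

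\section{Introduction}

At collider energies, much of the transverse energy $\ET$ released in a heavy ion collision is carried by partons of a few GeV, the minijets \cite{BM,EKL}. Their production above a scale $p_0$ is calculable in perturbative QCD (pQCD). In Ref.~\cite{E97} this gave the initial parton numbers and transverse energies at the LHC and RHIC. That calculation was done in lowest order (LO), with $p_0=2$ GeV motivated by a saturation estimate. Its results vary like a power of $p_0$, and softer collisions are left out.

The approach has since been developed in two directions. (Classical gluon fields \cite{IPG} provide a different framework, which I do not discuss.)

Firstly, the EKRT model \cite{EKRT} determines $p_0$ from a saturation criterion, whose scaling laws are understood analytically \cite{EKT}. The minijet $\ET$ has been computed in next-to-leading order (NLO) \cite{ET,PEHT}. Current analyses \cite{NEP,AEHN} impose, at each transverse point $\x$,
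\begin{equation}
\frac{d\ET(p_0)}{d^2\x}=\frac{K_{\rm sat}}{\pi}\,p_0^3\,\Delta y .
\label{ekrt}
\end{equation}
Here the cut-off is still sharp, and the minijet multiplicity does not fluctuate.

Secondly, the event generator MC-EKRT \cite{MC1,MC2} imposes saturation collision by collision. Each dijet occupies a transverse disc, and it is rejected if it overlaps a harder accepted dijet. This includes the fluctuations. However, the generator works in LO with a fitted $K$-factor and starts from $p_0=1$ GeV, and its insensitivity to $p_0$ is a numerical finding.

In this paper I take the rule of Refs.~\cite{MC1,MC2} as the physical assumption and derive its consequences at $p_0=0$. The main results are:
\begin{itemize}
\item an exact formula for the mean initial conditions, Eq.~(\ref{master}), which combines fluctuating saturation with cross sections of any order;
\item a bound on soft production in terms of hard cross sections alone, Eq.~(\ref{soft}), and a bound on the fluctuations, Eq.~(\ref{var});
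\item explicit bounds on the survival probability of a collision for an arbitrary spectrum, Eq.~(\ref{bounds});
\item for power-law spectra, a derivation of the criterion (\ref{ekrt}), with the equivalent cut-off determined to about $\pm8\%$, and the exact leading behaviour of the spectrum at small $p_{\rm T}$.
\end{itemize}
To my knowledge these results are new. Mathematically, the rule is a random sequential adsorption, or Mat\'ern type III, process \cite{Matern,RSA,NB} in which the discs arrive in order of increasing size. I will point out the tools borrowed from that subject as they are used.

\section{Production of semihard $g,q,\bar q$ in $AA$ with local saturation}

Let us fix the impact parameter and the nucleon configurations, and write $T(\x)$ for the product of the two thickness functions. As in the NLO calculations \cite{ET,PEHT}, define the hardness $p$ of a parton collision and the integrated cross section by
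\begin{equation}
p=\frac12\sum_i p_{{\rm T}i},\qquad \sj(p_0)=\int d\sigma\,\theta(p\ge p_0),
\end{equation}
where the sum runs over the outgoing partons. In LO, $p=p_{\rm T}$ and $d\sigma$ is the collinearly factorized $2\to2$ cross section. I assume only that $d\sigma\ge0$, that $p$ has a continuous distribution with a density, and that $\sj(p_0)$ is finite for $p_0>0$. The cross section may depend on $\x$ through shadowing.

Candidate collisions are produced independently, that is, as a Poisson process of intensity $T(\x)\,d^2\x\,d\sigma$. Each is given a disc $z=(\x,r)$ of radius $r=1/(\kappa p)$, where $\kappa$ is the packing factor $\kappa_{\rm sat}$ of Ref.~\cite{MC1}. The discs have the intensity
\begin{equation}
\nu(dz)=m(\x,r)\,d^2\x\,dr,\qquad \int_0^r dt\,m(\x,t)=T(\x)\,\sj\Big(\frac1{\kappa r}\Big).
\end{equation}
The harder discs that overlap $z$ form the set
\begin{equation}
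\C(z)=\{(\x',r'):\ r'<r,\ |\x-\x'|<r+r'\}.
\end{equation}
I call $z$ {\it free} if $\C(z)$ contains no accepted candidate. A candidate is accepted if and only if it is free. In LO this is the saturation filter of MC-EKRT. The use of the hardness $p$ beyond LO is my extension of it.

A finite nucleus has finitely many candidates harder than any given one, so the rule is well defined with no cut-off. Introducing a cut-off $p_0$ merely deletes the accepted collisions with $p<p_0$. The accepted discs are disjoint, so at most one covers the origin, and all the others have $r\le|\x|$. Their number ${\cal N}$ therefore obeys
\begin{equation}
\langle{\cal N}\rangle\le1+\int d^2\x\,T(\x)\,\sj\Big(\frac1{\kappa|\x|}\Big).
\end{equation}
This is finite if $T$ falls exponentially and $\sj$ diverges at most like a power.

\paragraph{Mean values.}
The key quantity is the survival probability
\begin{equation}
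S(z)={\rm Prob}(z\mbox{ is free}).
\end{equation}
Let $(\x_i,r_i)$ be the accepted discs of an event. The disc $(\x,r)$ is free precisely when, for every $i$, either $r\le r_i$ or $r\le|\x-\x_i|-r_i$. This is the condition $p\ge\hat p_0(\x)$, where
\begin{equation}
\frac1{\kappa\hat p_0(\x)}=\inf_i\,\max\big(r_i,\ |\x-\x_i|-r_i\big).
\end{equation}
Each event thus generates its own local cut-off, and $S$ is its distribution function.

Consider an additive observable $O=\sum_i o_i$, where $o\ge0$ depends on the position and final state of one collision. Examples are the $\ET$ in a rapidity window $\Delta y$ and, in LO, the number of partons of a given flavour. Net charges follow by subtraction. For a Poisson process $\eta$ of intensity $\nu$, the Mecke formula \cite{LP} reads
\[
\Big\langle\sum_{z\in\eta}h(z,\eta)\Big\rangle=\int\nu(dz)\,\langle h(z,\eta\cup\{z\})\rangle\qquad(h\ge0).
\]
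Apply it to the candidates together with their final states. Adding a candidate does not affect any harder one, so the added candidate is accepted with probability $S$. Hence
\begin{equation}
\frac{d\langle O\rangle}{d^2\x}
=T(\x)\int d\sigma\;o\;S\Big(\x,\frac1{\kappa p}\Big)
=T(\x)\,\Big\langle\int d\sigma\;o\;\theta\big(p\ge\hat p_0(\x)\big)\Big\rangle .
\label{master}
\end{equation}
The last expression is the independent-collision formula of Refs.~\cite{EKL,E97}, averaged over its cut-off.

For the transverse energy, Eq.~(\ref{master}) needs two functions of $p_0$: the cross section $\sj(p_0)$, which determines $S$, and the moment $\sj\langle\ET\rangle_{\Delta y}(p_0)$. Both are infrared and collinear safe, since neither $p$ nor $\ET$ changes under soft emission or collinear splitting. The moment is the NLO quantity of Ref.~\cite{PEHT} with $\beta=0$, and the cross section follows on dropping the weight $\ET$. NLO values can therefore be inserted wherever the NLO $\sj$ decreases with $p_0$. No events with negative weights have to be passed through the filter.

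\paragraph{First bounds, and the soft component.}
Define
\begin{equation}
u(z)=\nu(\C(z)),\qquad u_c(z)=\nu\{(\x',r'):\ |\x-\x'|<r-r'\}.
\end{equation}
These are the mean numbers of harder candidates that overlap $z$ and that lie inside $z$. If there is none of the first kind, $z$ is free. Suppose there is one of the second kind. Either it is accepted, or it overlaps a still harder accepted disc, which then also overlaps $z$. In both cases $z$ is not free. Thus
\begin{equation}
e^{-u}\le S\le e^{-u_c}.
\label{simple}
\end{equation}
The left side is the known retention probability of the Mat\'ern type II process \cite{Matern,MR}. The containment argument is Kolmogorov's, from the theory of crystallization \cite{Kol}. The right side is numerically weak, and Section 3 will improve on it.

Next take radii $\rho<r_1$ and an accepted disc with $r_i\ge r_1$. Every disc $(\x,\rho)$ with $|\x-\x_i|<r_1-\rho$ lies inside it. Such a disc meets no other accepted disc, and so it is free. These regions of $\x$ are disjoint for different $i$. Comparing areas and averaging, the accepted collisions centred in a region $\Omega$ satisfy
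\begin{equation}
\big\langle{\cal N}(\Omega,\ p\le1/\kappa r_1)\big\rangle\le\frac1{\pi(r_1-\rho)^2}\int_{\Omega^+}d^2\x\,S(\x,\rho),
\label{soft}
\end{equation}
where $\Omega^+$ is $\Omega$ enlarged by the distance $r_1-\rho$. The right side involves the cross section only at $p>1/(\kappa\rho)$. The bound therefore holds however large the soft cross section may be.

\paragraph{Fluctuations.}
For this paragraph only, let $o$ be bounded, of either sign, and keep an arbitrarily small $p_0>0$, so that $\nu$ is finite. Let $\bar o(z)$ and $v(z)$ be the mean and variance of $o$ at fixed $z$, and put $\bar O=\sum_i\bar o(z_i)$. Given the accepted discs, the final states are independent. Therefore
\begin{equation}
{\rm Var}\,O=\int\nu(dz)\,S(z)\,v(z)+{\rm Var}\,\bar O .
\label{split}
\end{equation}

A non-overlapping set $z_1,\dots,z_{\cal N}$ is the accepted set precisely when its members are candidates and no other candidate falls in the set $\Phi$ of discs that they leave free. Its probability is $\nu(dz_1)\cdots\nu(dz_{\cal N})\,e^{-\nu(\Phi)}$, as noted in Ref.~\cite{HW}.

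Now multiply $d\sigma$ by a factor $K$. The derivative of the logarithm of this probability with respect to $\ln K$ is $Z={\cal N}-\nu(\Phi)$. Differentiating the normalization once and twice gives $\langle Z\rangle=0$ and $\langle Z^2\rangle=\langle\nu(\Phi)\rangle=\langle{\cal N}\rangle$. Also $\partial\langle O\rangle/\partial\ln K={\rm Cov}(\bar O,Z)$. The Cauchy--Schwarz inequality, used as in the Cram\'er--Rao bound, gives
\begin{equation}
{\rm Var}\,O\ \ge\ \int\nu(dz)\,S(z)\,v(z)+\frac1{\langle{\cal N}\rangle}\Big(\frac{\partial\langle O\rangle}{\partial\ln K}\Big)^2 .
\label{var}
\end{equation}

\section{Initial conditions at $p_0=0$}

For $\kappa\sim2$ and $p\sim2$ GeV the radius $r$ is about $0.05$ fm, a tenth of the nucleon width. It is thus natural to study a uniform rate $m(r)$ on the whole plane. Then
\begin{equation}
u(r)=\pi\int_0^r dt\,m(t)\,(r+t)^2 .
\end{equation}
Call $z_1,\dots,z_k$ a chain from $z=z_0$ if $z_i\in\C(z_{i-1})$ for each $i$. Step $i$ has an available area of at most $\pi(r+r_i)^2$, and the radii are ordered. The mean number of chains of $k$ candidates is therefore at most $u^k/k!$. It follows that the fate of $z$ depends on finitely many candidates, so the rule is well defined (cf.\ Ref.~\cite{NB}).

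The same counting controls the error made in treating a nucleus as locally uniform. Suppose that $|m(\y,t)-m(\x,t)|\le L|\y-\x|\,m(\x,t)$ for all $\y$ and $t<r$. Couple the true process to the uniform one of rate $m(\x,\cdot)$, letting them share candidates at the smaller of the two rates.

If $z=(\x,r)$ is free in only one process, some $z_1\in\C(z)$ is accepted in only one. Either $z_1$ is unshared or the argument repeats. We obtain a chain of shared candidates ending in an unshared $z_k$, which lies within a distance $2kr$ of $\x$. Hence
\begin{equation}
|S(\x,r)-S_{\rm uniform}(r)|\le\sum_{k\ge1}2krL\,\frac{u^k}{k!}=2rL\,u\,e^u .
\end{equation}
From here on the rate is uniform, and I write $\varphi=-\ln S$. Two estimates of $\varphi$ are needed, one for hard collisions and one for the saturated region.

\paragraph{Hard collisions.}
Let $z=({\bf 0},r)$, and call the candidates outside $\C(z)$ outer. Let $G$ be the set of $z'\in\C(z)$ for which $\C(z')$ contains no outer candidate. A candidate in $G$ is either accepted or rejected by an accepted member of $\C(z)$. Either way $z$ is not free. Since $G$ depends only on the outer candidates, $S\le\langle e^{-\nu(G)}\rangle$.

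For an outer $z''$ put $\delta(z'')=\nu\{z'\in\C(z):z''\in\C(z')\}$. Then $\nu(G)\ge u-\sum\delta(z'')$. The Poisson identity $\langle e^{\sum\delta}\rangle=\exp\int d\nu\,(e^\delta-1)$ gives
\begin{equation}
\varphi\ge u-\int_{z''\notin\C(z)}\nu(dz'')\,\big(e^{\delta(z'')}-1\big).
\label{laplace}
\end{equation}

To bound $\delta$, write $z'=(\x,t)$ and $z''=(\y,t')$, with $t'<t<r$ and $|\y|\ge r+t'$. The allowed $\x$ satisfy $|\x|<r+t$ and $|\x-\y|<t+t'$. Move $\y$ radially outwards by $t-t'$, to $\y'$. Then $|\x-\y'|<2t$ and $|\y'|\ge r+t$, so the allowed $\x$ lie in a half-disc of radius $2t$. Thus
\begin{equation}
\delta\le D(r)\equiv2\pi\int_0^r dt\,m(t)\,t^2 .
\end{equation}

To bound $\int d\nu\,\delta$, fix $z'$ instead, and let $h=|\x|+t-r<2t$ be the distance by which it protrudes from $z$. The allowed $\y$ lie in the disc of radius $t+t'$ around $\x$, but outside the disc of radius $r+t'$ around the origin. For $h\le0$ there are none. For $h>0$, a shift by $h$ moves the first disc inside the second, so the allowed area is at most $2h(t+t')$. Integrating with $d^2\x=2\pi(r-t+h)\,dh$ over $0<h<2t$, we find
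\begin{equation}
\int d\nu\,\delta\le B(r)\equiv8\pi\int_0^r dt\,m(t)\,t^2\Big(r+\frac t3\Big)\int_0^t dt'\,m(t')\,(t+t').
\end{equation}
Since $e^\delta-1\le\delta\,(e^D-1)/D$, Eq.~(\ref{laplace}) becomes
\begin{equation}
\varphi(r)\ge\varphi_{\rm h}(r)\equiv u-B\,\frac{e^D-1}{D}.
\label{hard}
\end{equation}

\paragraph{The saturated region.}
Let $V_r$ be the set of points $\x$ for which $(\x,r)$ is free. It is the complement of the discs of radii $r+r_i$ around the accepted collisions with $r_i<r$. It is statistically homogeneous and isotropic, and its area fraction is $S(r)$. Let $\ell(r)$ be its mean boundary length per unit area, and let $Q(\y,r)$ be the probability that both ${\bf 0}$ and $\y$ lie in $V_r$.

Follow the area of $V_r$ inside a unit square as $r$ grows. In a finite range of $r$, only finitely many candidates are close enough to matter. Between acceptances the boundary arcs advance at unit speed, so the area decreases at a rate equal to the boundary length. When a candidate $(\y,r)$ falls in $V_r$, the part of $V_r$ within $2r$ of $\y$ is removed. Averaging, with the Mecke formula for these jumps, shows that $S$ is absolutely continuous and that
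\begin{equation}
-\frac{dS}{dr}=\ell(r)+m(r)\int_{|\y|<2r}d^2\y\;Q(\y,r).
\label{evol}
\end{equation}
Without $\ell$, this is the first of the usual infinite hierarchy of adsorption equations \cite{RSA}. The extra term will allow us to close the hierarchy by an inequality.

By the Buffon--Crofton formula \cite{CSKM}, a homogeneous isotropic system of curves of length density $\ell$ crosses a segment of length $|\y|$ on average $2\ell|\y|/\pi$ times. With probability $2(S-Q)$ exactly one end of the segment lies in $V_r$, and then there is at least one crossing. This gives the standard estimate $Q\ge S-\ell|\y|/\pi$. Using also $Q\ge0$, and writing $k=\ell/S$, we obtain
\begin{equation}
\frac{d\varphi}{dr}\ge k+m\,W(k),\qquad
W(k)=\begin{cases}4\pi r^2-\frac{16}3kr^3,&k\le\pi/(2r),\\[2pt]
\pi^3/(3k^2),&k\ge\pi/(2r),\end{cases}
\end{equation}
where $W$ is the integral of $\max(0,1-k|\y|/\pi)$ over $|\y|<2r$.

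The ratio $k$ is unknown, but the two terms cannot both be small. A fragmented free region is quickly eroded by the growth of $r$, while a compact one is quickly filled by new collisions. So let us minimize over $k\ge0$. The function $W$ is convex, with $W'(0)=-16r^3/3$. The minimum is at $k=0$ if $16r^3m\le3$, and at $k=\pi(2m/3)^{1/3}$ otherwise. Therefore
\begin{equation}
\frac{d\varphi}{dr}\ge\psi(r)\equiv\begin{cases}4\pi r^2m(r),&16r^3m(r)\le3,\\[2pt]
\frac{3\pi}2\big[\frac23m(r)\big]^{1/3},&16r^3m(r)\ge3.\end{cases}
\end{equation}
Together with Eqs.~(\ref{simple}) and (\ref{hard}), this proves that for any cross section and any $0<r_0\le r$,
\begin{equation}
e^{-u(r)}\ \le\ S(r)\ \le\ \exp\Big[-\varphi_{\rm h}(r_0)-\int_{r_0}^r dt\,\psi(t)\Big].
\label{bounds}
\end{equation}
Inserted into Eq.~(\ref{master}), these bounds enclose the initial conditions between explicit integrals of pQCD cross sections.

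\paragraph{Power-law spectra.}
Near saturation the minijet cross section is well approximated by a power \cite{EKT}. Let $\sj\propto p^{-n}$ with $2\le n\le4$, so that $m=cnr^{n-1}$ for some constant $c$. Then
\begin{equation}
u=a_n\pi c\,r^{n+2}=\Big(\frac{p_*}p\Big)^{n+2},\qquad
a_n=\frac{2(2n^2+4n+1)}{(n+1)(n+2)},\qquad
\frac{u_c}{u}=\frac1{2n^2+4n+1},
\end{equation}
where $p_*$ solves
\begin{equation}
a_n\,\pi\,T\sj(p_*)=\kappa^2p_*^2 .
\label{pstar}
\end{equation}
Measuring lengths in units of $r_*=1/(\kappa p_*)$ removes every parameter except $n$. So $S$ is a function $S_n(u)$ alone.

Suppose that the value of an observable with a sharp cut-off and no filter scales as $O_{\rm sharp}(p_0)\propto p_0^{-j}$. Then Eq.~(\ref{master}) gives, per unit area,
\begin{equation}
\langle O\rangle=I_n\Big(\frac j{n+2}\Big)\,O_{\rm sharp}(p_*),\qquad
I_n(\gamma)=\int_0^\infty d(u^\gamma)\,S_n(u).
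\label{power}
\end{equation}
The parton number $N$ has $j=n$, and $\ET$ has $j=n-1$. I denote the two constants by $I_N$ and $I_E$.

In Eq.~(\ref{bounds}) choose $r_0$ so that $16r_0^3m(r_0)=3$. At this point
\begin{equation}
u_0=\frac{3\pi a_n}{16n},\qquad D_0=\frac{3\pi}{8(n+2)},\qquad
B_0=\frac{3\pi}{64}\,\frac{(2n+1)(8n+15)}{n(n+1)(n+2)(2n+3)},
\end{equation}
and $\varphi_0\equiv u_0-B_0(e^{D_0}-1)/D_0>0$. For $u\le u_0$ we use Eq.~(\ref{hard}) and note that $\varphi_{\rm h}/u$ decreases with $u$, since $B\propto u^2$ and $D\propto u$. For $u\ge u_0$ we integrate $\psi=(3\pi/4r_0)(r/r_0)^{(n-1)/3}$. The result is
\begin{equation}
\varphi\ge\begin{cases}\varphi_0\,u/u_0,&u\le u_0,\\[2pt]
\varphi_0+\lambda\big[(u/u_0)^{1/3}-1\big],&u\ge u_0,\end{cases}
\qquad\lambda=\frac{9\pi}{4(n+2)}.
\label{phi}
\end{equation}

In the first range use $e^{-x}\le1-x+x^2/2$. In the second substitute $u=u_0(1+\xi/\lambda)^3$, which leads to $\int_0^\infty d\xi\,e^{-\xi}(1+\xi/\lambda)^{3\gamma-1}$. This is at most 1 for $\gamma\le1/3$. For $1/3\le\gamma\le2/3$ it is at most $(1+1/\lambda)^{3\gamma-1}$, by Jensen's inequality. Hence, for $0<\gamma\le2/3$,
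\begin{multline}
\Gamma(1+\gamma)\le I_n(\gamma)\le u_0^\gamma\Big[1-\frac{\gamma\varphi_0}{1+\gamma}+\frac{\gamma\varphi_0^2}{2(2+\gamma)}\\
+\frac{3\gamma}\lambda\,e^{-\varphi_0}\Big(1+\frac1\lambda\Big)^{\max(3\gamma-1,0)}\Big].
\label{I}
\end{multline}
Table~\ref{t1} lists the values. It also gives $p_{\rm eff}=p_*I_E^{-1/(n-1)}$, the sharp cut-off that reproduces the exact mean $\ET$.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$&$a_n$&$u_0$&$\varphi_0$&$\lambda$&$I_N$&$I_E$&$p_{\rm eff}/p_*$\\
\hline
2&17/6&0.8345&0.6765&1.767&0.88--1.25&0.90--1.06&0.94--1.11\\
3&31/10&0.6087&0.5247&1.414&0.89--1.48&0.88--1.18&0.92--1.07\\
4&49/15&0.4811&0.4289&1.178&0.90--1.78&0.88--1.39&0.89--1.05\\
\hline
\end{tabular}
\caption{\footnotesize Constants for $\sj\propto p^{-n}$. The ranges follow from Eq.~(\ref{I}) and are rounded outwards.}
\label{t1}
\end{table}

The limit $p\to0$ can be found exactly. Run the filter on the outer candidates alone, and let $F$ be the part of $\C(z)$ that this run leaves free. Suppose $F$ contains no candidate. By induction along the chains, all candidates in $\C(z)$ are then rejected in the full process, while the outer ones keep their status. So $z$ is free, and
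\[
S\ge\langle e^{-\nu(F)}\rangle\ge e^{-\langle\nu(F)\rangle}.
\]

Set $r_*=1$. A disc $z'\in\C(z)$ that protrudes by $h>0$ contains a disc of diameter $h$ lying outside $z$. This in turn contains $M(h)$ disjoint discs of radius 4, with $M\to\infty$ as $h\to\infty$. Consider the event that exactly one candidate of radius below 1 is centred in a given such disc, and that it is centred within distance 1 of the middle. These $M$ events are independent and have a fixed probability $q>0$. Each provides an accepted outer candidate in $\C(z')$. Therefore ${\rm Prob}(z'\in F)\le(1-q)^{M(h)}$.

When lengths are scaled by $r$, the measure $\nu/u$ on $\C(z)$ is independent of $r$, and $h\propto r$. By dominated convergence, the protruding discs contribute $o(u)$ to $\langle\nu(F)\rangle$ as $r\to\infty$. The remaining discs contribute at most $u_c$. With Eq.~(\ref{simple}) we conclude that
\begin{equation}
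S=\exp\Big[-\frac{1+o(1)}{2n^2+4n+1}\Big(\frac{p_*}p\Big)^{n+2}\Big],\qquad p\to0 .
\label{tail}
\end{equation}

\paragraph{Central Pb+Pb collisions.}
For a direct comparison, let me use the LO input of Ref.~\cite{E97}. At $p_0=2$ GeV and $|y|\le0.5$, it has $N=4741$ and $\ET=14160$ GeV at the LHC, and $N=121$ and $\ET=321$ GeV at RHIC. A power law has $\ET/N=np_0/(n-1)$, which gives $n=3.03$ and $n=4.06$.

I therefore take $n=3$ and $n=4$, and a uniform density over $\pi R_A^2$ with $R_A=6.54$ fm, neglecting the edge. I also take $w$, the mean number of partons in $\Delta y$ per collision, to be independent of $p$. These are approximations to the input, and they are separate from the bounds. Then
\begin{equation}
\Big(\frac{p_*}{p_0}\Big)^{n+2}=\frac{a_n}{w\kappa^2}\,\frac{N_{\rm sharp}(p_0)}{p_0^2R_A^2}.
\end{equation}
The disc area per parton in $\Delta y$ is $\pi/(w\kappa^2p^2)$. The assignment $\pi/p^2$ of Ref.~\cite{E97} thus corresponds to $w\kappa^2=1$, which I use in Table~\ref{t2}.

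\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
$|y|\le0.5$&$\sqrt s/A$ (GeV)&$p_*$ (GeV)&$\langle N\rangle$&$\langle\ET\rangle$ (GeV)\\
\hline
LHC&5500&2.55&2050--3400&7750--10300\\
RHIC&200&1.34&540--1080&940--1490\\
\hline
\end{tabular}
\caption{\footnotesize Initial conditions with no cut-off, for $w\kappa^2=1$. For other values, $\langle N\rangle$ scales as $(w\kappa^2)^{n/(n+2)}$ and $\langle\ET\rangle$ as $(w\kappa^2)^{(n-1)/(n+2)}$.}
\label{t2}
\end{table}

Five consequences are worth listing.

1. For a power-law spectrum, the criterion (\ref{ekrt}) follows from the collision-by-collision rule. In LO, Eqs.~(\ref{pstar}) and (\ref{power}) show that its solution is $p_{\rm eff}$ for every value of $T$, provided that
\begin{equation}
K_{\rm sat}\,\Delta y=\frac n{n-1}\,\frac{w\kappa^2}{a_n}\,I_E^{(n+2)/(n-1)} .
\end{equation}
For $n=3$ this lies between $0.35\,w\kappa^2$ and $0.73\,w\kappa^2$. It relates two parameters that have been fitted independently.

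2. For any spectrum, a rescaling of the transverse plane shows that $S$, as a function of $p$, depends on $K$, $T$ and $\kappa$ only through $KT/\kappa^2$. For a power law,
\[
d\langle\ET\rangle/d^2\x\propto(KT)^{3/(n+2)}\kappa^{2(n-1)/(n+2)} .
\]
The mean $\ET$ after the saturation filter then constrains only the product $K^3\kappa^{2(n-1)}$.

3. Saturation sets in gradually. At large $p$, Eqs.~(\ref{simple}) and (\ref{hard}) give $S=1-u+O(u^2)$, a power correction to collinear factorization. At small $p$ the spectrum vanishes faster than any power, Eq.~(\ref{tail}). At $p=2$ GeV in the LHC example, $u=3.34$ and already $S\le0.21$. Since $\hat p_0$ fluctuates, Jensen's inequality gives $I_N>I_E^{n/(n-1)}$. A sharp cut-off tuned to $\ET$ therefore overestimates $\ET/N$, the ratio used in Ref.~\cite{E97} to judge thermalization.

4. Soft production at the LHC is small, as anticipated in Refs.~\cite{E97,PEHT}. Let the cross section below 1 GeV be arbitrary. In Eq.~(\ref{soft}) take $r_1=2.546\,r_*$ and $\rho=2.1\,r_*$. Then $u(\rho)=40.8$, and Eq.~(\ref{phi}) gives $S(\rho)<0.0079$. The density of soft collisions is thus below $0.040/(\pi r_*^2)$, and each carries $\sum p_{\rm T}\le2$ GeV. The harder collisions give at least $0.88\times3p_*/(3.1\pi r_*^2)$. Collisions below 1 GeV therefore add less than $4\%$ to the transverse energy summed over all rapidities. At RHIC, $p_*$ is too close to 1 GeV for a useful bound of this kind.

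5. Saturation cannot remove the dynamical fluctuations. If $\bar o=0$, Eq.~(\ref{split}) gives the variance exactly in terms of $S$. This applies to the net transverse momentum in $\Delta y$, and to the LO net strangeness for equal $s$ and $\bar s$ distributions. When $\langle\ET\rangle\propto K^{3/(n+2)}$, the last term of Eq.~(\ref{var}) alone gives ${\rm Var}\,\ET/\langle\ET\rangle^2\ge9/[(n+2)^2\langle{\cal N}\rangle]$ at fixed nucleon positions. The criterion (\ref{ekrt}) gives zero for this quantity.

\section{Discussion and outlook}

Given the local saturation rule, the minijet initial conditions need no transverse momentum cut-off. Their mean values follow from Eq.~(\ref{master}) and are enclosed by Eq.~(\ref{bounds}). Compared with the NLO calculations based on Eq.~(\ref{ekrt}), the sharp cut-off is replaced by a derived distribution and the multiplicity fluctuations are included. Compared with MC-EKRT, the formulae are not tied to LO, and the insensitivity to soft physics is proved with an explicit bound.

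There are clear limits to these results. The saturation rule is a model, which I have not derived from QCD, and $\kappa$ remains its parameter. The constants $I_n$ are bounded but not computed. The remaining range in $\ET$ is about $\pm14\%$ for $n=3$ and $\pm22\%$ for $n=4$, and it is wider for $N$. Table~\ref{t2} uses the 1997 LO input in a power-law approximation, so it is a comparison with Ref.~\cite{E97} and not a fit to data. I have not evaluated Eq.~(\ref{master}) with NLO cross sections. Finally, the energy and valence-quark conservation filters of Ref.~\cite{MC1} are not included. When they are applied after saturation, as is the default there, they only remove collisions, so the upper bounds on $N$ and $\ET$ still hold.

The natural next step is to evaluate Eq.~(\ref{master}) in NLO with modern nuclear parton distributions. The function $S$ could be sharpened by a simulation of discs alone, since it needs no QCD input beyond $\sj$. It would also be useful to bound ${\rm Var}\,\bar O$ from above, which would give two-sided control of the eccentricity fluctuations.

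\begin{thebibliography}{99}
\bibitem{BM} J.-P. Blaizot and A.H. Mueller, Nucl. Phys. B289 (1987) 847.
\bibitem{EKL} K.J. Eskola, K. Kajantie and J. Lindfors, Nucl. Phys. B323 (1989) 37.
\bibitem{E97} K.J. Eskola, hep-ph/9708472.
\bibitem{IPG} B. Schenke, P. Tribedy and R. Venugopalan, Phys. Rev. Lett. 108 (2012) 252301.
\bibitem{EKRT} K.J. Eskola, K. Kajantie, P.V. Ruuskanen and K. Tuominen, Nucl. Phys. B570 (2000) 379.
\bibitem{EKT} K.J. Eskola, K. Kajantie and K. Tuominen, hep-ph/0106330.
\bibitem{ET} K.J. Eskola and K. Tuominen, Phys. Lett. B489 (2000) 329.
\bibitem{PEHT} R. Paatelainen, K.J. Eskola, H. Holopainen and K. Tuominen, arXiv:1211.0461.
\bibitem{NEP} H. Niemi, K.J. Eskola and R. Paatelainen, arXiv:1505.02677.
\bibitem{AEHN} J. Auvinen, K.J. Eskola, H. Hirvonen and H. Niemi, arXiv:2603.26413.
\bibitem{MC1} M. Kuha, J. Auvinen, K.J. Eskola, H. Hirvonen, Y. Kanakubo and H. Niemi, arXiv:2406.17592.
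\bibitem{MC2} H. Hirvonen, M. Kuha, J. Auvinen, K.J. Eskola, Y. Kanakubo and H. Niemi, arXiv:2407.01338.
\bibitem{Matern} B. Mat\'ern, {\it Spatial Variation}, 2nd ed. (Springer, 1986).
\bibitem{RSA} J. Talbot, G. Tarjus, P.R. Van Tassel and P. Viot, cond-mat/9906428.
\bibitem{NB} T.V. Nguyen and F. Baccelli, arXiv:1311.4967.
\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, 2017), Chapters 3 and 4.
\bibitem{MR} M. M\aa nsson and M. Rudemo, Adv. Appl. Prob. 34 (2002) 718.
\bibitem{Kol} A.N. Kolmogorov, Izv. Akad. Nauk SSSR, Ser. Mat. 1 (1937) 355.
\bibitem{HW} M.L. Huber and R.L. Wolpert, Adv. Appl. Prob. 41 (2009) 958.
\bibitem{CSKM} S.N. Chiu, D. Stoyan, W.S. Kendall and J. Mecke, {\it Stochastic Geometry and its Applications}, 3rd ed. (Wiley, 2013).
\end{thebibliography}

\end{document}
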